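# Picking Sequences for Chores with Unequal Entitlements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible chores must be divided among $n$ agents who have additive costs and arbitrary entitlements, and who reveal only their rankings. The best known guarantee, due to Feige and Huang, gives each agent a cost of at most $1.733$ times her chore share, and hence at most $1.733$ times her anyprice share. We improve this ratio to $5/3$ for every entitlement vector. We then determine the optimal chore-share ratio as $n$ grows: in the worst case over all entitlement vectors, it converges to $(15-\sqrt{33})/6\approx1.5426$. For the anyprice share we attain $1.53+o(1)$, whereas no ordinal algorithm beats about $1.527$ in the limit, even with equal entitlements. None of the results requires the entitlements to be small or comparable.

## 1 Introduction

A rule for dividing chores can ask the agents for numerical costs, or it can ask only which chores are worse than which. Rules of the second kind are called *ordinal*. The most familiar is the *picking sequence*: the agents are called in a fixed order, and each takes her least costly remaining chore.

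Often the agents owe different fractions of the work, as full-time and part-time employees do. These fractions are their *entitlements*. An agent's burden is then compared with a *share*, a benchmark that depends on her costs and her entitlement. We consider two shares.

1. The **anyprice share (APS)** of Babaioff, Ezra and Feige [2] is a counterpart of the maximin share (MMS) for arbitrary entitlements.
2. The **chore share (CS)** of Feige and Huang [4] is an explicit lower bound on the APS, so it is a more demanding benchmark.

Let $\rho_{\rm APS}(n)$ and $\rho_{\rm CS}(n)$ be the best approximation ratios that a deterministic ordinal algorithm can guarantee to $n$ agents, over all entitlement vectors and all numbers of chores. Both are at most $1.733$ [4]. With equal entitlements, the optimal MMS ratio converges to a constant $\beta\approx1.527$ [5]. We ask how much of this gap is really caused by unequal entitlements.

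### 1.1 Contribution

Our first result holds for any number of agents (Section 4).

**Theorem 1.1.** *For every entitlement vector, a picking sequence that guarantees each agent at most $5/3$ times her chore share can be computed in polynomial time.*

Our second result shows that, with many agents, unequal entitlements account for almost none of the gap (Sections 5–7). Put
$$\lambda=\frac{15-\sqrt{33}}6=1.54257\ldots,$$
the smaller root of $3\rho^2-15\rho+16=0$.

**Theorem 1.2.**

*(a) $\rho_{\rm CS}(n)\le\lambda+O(\sqrt{\log n/n})$, and $\lim_{n\to\infty}\rho_{\rm CS}(n)=\lambda$.*

*(b) $\rho_{\rm APS}(n)\le1.53+O(\sqrt{\log n/n})$.*

*Both upper bounds are attained by picking sequences.*

The lower bound in (a) uses equal entitlements, so for the chore share they are asymptotically a worst case. With equal entitlements the APS is at most the MMS, so $\liminf\rho_{\rm APS}(n)\ge\beta$ by [5]. Thus (b) is within about $0.003$ of optimal. We do not close this last gap.

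The main difficulty is that agents with different entitlements become able to accept further chores at unrelated positions in the ranking. We first pair the largest entitlement with the smallest, the second largest with the second smallest, and so on. A sufficiently unequal pair can do its own part of the work. The remaining agents have comparable entitlements. We handle them in blocks of four for Theorem 1.1, and by random sampling for Theorem 1.2.

### 1.2 Related Work

With equal entitlements and the MMS benchmark, the problem is equivalent to ordinal makespan scheduling. Liu, Sidney and van Vliet [6] and Aziz, Li and Wu [1] obtained the ratio $5/3$. Feige and Huang [4] proved $8/5$, also for the chore share, and reported computer-assisted evidence for a ratio below $1.543$. Lin, Sun and Wu [5] showed how to compute the optimal MMS ratio for each $n$, and proved that these ratios converge to $\beta$.

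For arbitrary entitlements, a $2$-approximation of the APS appears in [2]. The ratio $1.733$ of [4] comes from rounding a fractional allocation. Babaioff and Feige [3] also design picking sequences for unequal entitlements, within a general study of shares.

We borrow two ingredients from the equal-entitlement literature. The first is to bound each agent's chores in every prefix of the ranking, and then check that these bounds cover the prefix [4, 5]. The second is the pair of families $A_s,B_s$ in Section 6. They are continuous versions of the schedules of [4], whose first two rounds run in opposite orders, and their rates also appear in [5].

## 2 Preliminaries

There are $n$ agents and a set $M$ of $m$ chores. Agent $i$ has an entitlement $b_i>0$, where $\sum_i b_i=1$, and a nonnegative additive cost function. An ordinal algorithm sees the entitlements and the rankings. Its guarantee must hold for all costs that are weakly decreasing along the rankings.

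When considering one agent we drop the index $i$. We write her costs as $c_1\ge\dots\ge c_m$, and put $c_k=0$ for $k>m$.

**Definition 2.1** ([2, 4]). Let $p$ range over nonnegative price vectors with total $1$, and let $h=\lfloor1/b\rfloor$. Then
$$\mathrm{APS}=\max_p\ \min_{S:\,p(S)\ge b}c(S),\qquad \mathrm{CS}=\max\{b\,c(M),\ c_1,\ c_h+c_{h+1}\}.$$

It is shown in [4] that $\mathrm{CS}\le\mathrm{APS}$. We also use
$$bk>1\ \Rightarrow\ c_k\le\mathrm{CS}/2,\qquad\quad bk>2\ \Rightarrow\ c_k\le\mathrm{APS}/3.\tag{1}$$
The first implication holds because $k\ge h+1$. For the second, price each of the $k$ worst chores at $1/k$. A bundle of price at least $b$ then contains at least three of them.

## 3 Quotas

A quota limits how many of her $k$ worst chores an agent may receive. Its argument is the scaled rank $x=bk$.

**Definition 3.1.** A *quota* is a function
$$G(x)=q_0+q_1\mathbf 1_{x>1}+q_2\mathbf 1_{x>2}+rx$$
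with nonnegative coefficients. Its *price* is $q_0+q_1/2+q_2/3+r$. It is *simple* if $q_2=0$. Quotas $G_1,\dots,G_n$ form a *cover* if
$$\sum_i\lfloor G_i(b_ik)\rfloor\ge k\quad\text{for every integer }k\ge1.$$

**Lemma 3.2.** *Given a cover with prices at most $\rho$, one can compute in polynomial time a picking sequence that guarantees every agent a cost of at most $\rho\cdot\mathrm{APS}$. If the quotas are simple, the guarantee is $\rho\cdot\mathrm{CS}$.*

*Proof.* For $k=1,\dots,m$, give rank $k$ to an agent who so far holds fewer than $\lfloor G_i(b_ik)\rfloor$ ranks. Such an agent exists, since only $k-1$ ranks have been given out. Quotas are nondecreasing, so the number $N_i(k)$ of ranks in $\{1,\dots,k\}$ held by agent $i$ is at most $G_i(b_ik)$.

Let the holder of rank $k$ pick when $k$ chores remain. The cheapest of these costs her at most $c_k$. By summation by parts, her total cost is at most
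$$\sum_kN(k)(c_k-c_{k+1})\le\sum_kG(bk)(c_k-c_{k+1})=q_0c_1+q_1c_{k_1}+q_2c_{k_2}+rb\,c(M),$$
where $k_j=\lfloor j/b\rfloor+1$. Now apply Definition 2.1 and (1). ∎

For a fixed $k$ we write $x_i=b_ik$. We call $\lfloor G_i(x_i)\rfloor$ the *supply* of agent $i$, and $\lfloor G_i(x_i)\rfloor-x_i$ her *surplus*. Her *deficit* is the negative of her surplus. Since $\sum_i x_i=k$, the total deficit is an integer. **To obtain a cover, it therefore suffices to keep the total deficit strictly below $1$.**

**Example 3.3.** The quota $1+x$ never has a positive deficit. Giving it to everyone yields the ratio $2$.

**Definition 3.4.** *Pairing with factor $\tau>1$* is the following procedure. While the largest remaining entitlement is at least $\tau$ times the smallest, remove these two agents as a *pair*. The agents left at the end form the *core*.

Any two core entitlements have ratio less than $\tau$. The larger entitlement in each pair is at least every core entitlement.

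When aiming at ratio $\rho$, we give the larger agent in each pair the quota $\rho x$, and the smaller agent the constant quota $1$. If the larger agent has scaled rank $x$, then
$$\text{the pair supplies }\lfloor\rho x\rfloor+1\ge\max\{1,\rho x\},\quad\text{and its scaled ranks sum to at most }(1+1/\tau)x.\tag{2}$$

## 4 A 5/3 Guarantee for Any Number of Agents

We use four simple quotas, each of price $5/3$.

| Quota | Points at which its floor increases |
|---|---|
| $P_0(x)=1+\frac23x$ | starts at $1$, then $\frac32,\ 3,\ \frac92,\dots$ |
| $P_1(x)=\frac79+\frac89x$ | $\frac14,\ \frac{11}8,\ \frac52,\ \frac{29}8,\dots$ |
| $P_2(x)=\frac13+\frac43x$ | $\frac12,\ \frac54,\ 2,\ \frac{11}4,\dots$ |
| $P_3(x)=\frac23\mathbf 1_{x>1}+\frac43x$ | $\frac34$, just after $1$, then $\frac74,\ \frac52,\dots$ |

In this section, $x_j$ is the scaled rank of an agent with quota $P_j$, and $d_j=x_j-\lfloor P_j(x_j)\rfloor$ is her deficit.

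**Lemma 4.1.** *Let $0<x_0\le x_1\le x_2\le x_3$ and $f=\lfloor P_2(x_2)\rfloor$.*

*(a) $d_0<f/4$ and $d_2<(2-f)/4$.*

*(b) If $f\ge2$, then $d_2+d_3<(1-f)/2$.*

*(c) If $x_1\ge11/8$, then $d_0+d_1+d_2+d_3<0$.*

*Proof.* (a) We have $x_2<(3f+2)/4$, which bounds $d_2$. Let $g=\lfloor P_0(x_0)\rfloor$, so that $x_0<3g/2$. If $g\le f/2$, then $d_0<g/2\le f/4$. Otherwise $g\ge(f+1)/2$, and $d_0<(3f+2)/4-(f+1)/2=f/4$.

(b) Here $x_3>1$. So $g=\lfloor P_3(x_3)\rfloor$ satisfies $g\ge f$ and $x_3<(3g+1)/4$. If $g=f$, then $d_2\le d_3<(1-f)/4$. If $g\ge f+1$, then $d_3<-f/4$, and we add the bound on $d_2$ from (a).

(c) Here $f\ge2$. By (a) and (b), it suffices that $d_1\le(f-2)/4$. Recall that $x_1<(3f+2)/4$.

- If $f=2$, then $11/8\le x_1<2$, so $d_1<0$.
- If $f=3$ and $x_1\ge5/2$, then $d_1<0$.
- If $f=4$, then $x_1<7/2$, so $d_1<1/2$.
- If $f\ge5$, then $d_1<(2+x_1)/9<(3f+10)/36\le(f-2)/4$.

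In the remaining case, $f=3$ and $x_1<5/2$. Then $d_0<1/2$ and $d_1<1/2$, while $d_2+d_3<-1$ by (b). ∎

*Proof of Theorem 1.1.* Apply pairing with $\tau=3/2$ and $\rho=5/3$. By (2), no pair has a positive deficit.

Sort the core by increasing entitlement. Cut it into consecutive *blocks* of four and a *remainder* of at most three agents. In increasing order of entitlement, assign the quotas as follows:

- each block receives $(P_0,P_1,P_2,P_3)$;
- the remainder receives $(P_2)$, $(P_0,P_2)$ or $(P_0,P_2,P_3)$, according to its size.

Fix $k$, and call a block *bad* if its total deficit is positive. We show that the core has total deficit less than $1$.

Note that $d_3\le0$ when $x_3\ge3/4$, and $d_3<-1/4$ when $x_3>1$. By Lemma 4.1(a), the remainder therefore has deficit less than $1/2$, unless it has three agents and $x_3<3/4$.

**Case 1: all scaled ranks in the core are at least $3/4$.** Every core agent then supplies at least $1$. A bad block must have $x_3>1$. It thus supplies at least $5$, which forces $x_3>5/4$. By Lemma 4.1(c), it also has $x_1<11/8$. There are two kinds of bad block.

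- If $x_2<5/4$, its deficit is less than $3\cdot\frac14-\frac14=\frac12$.
- If $x_2\ge5/4$, its deficit is less than $2\cdot\frac38-\frac12=\frac14$, by Lemma 4.1(b).

Suppose that a bad block precedes another bad block. The earlier one has $x_3<11/8$. It must be of the first kind, as otherwise it would supply at least $6$. So its deficit is less than $3\cdot\frac54+\frac{11}8-5=\frac18$. All scaled ranks in the later block exceed $5/4$, so that block is of the second kind.

Consequently there are at most two bad blocks, and their total deficit is less than $1/2$. The remainder adds less than $1/2$.

**Case 2: some scaled rank in the core is below $3/4$.** Then all of them are below $9/8$. Consider a block, recalling that $x_3<\frac32x_0$.

- If $x_3\ge3/4$, then $x_0>1/2$, so each member supplies at least $1$. Either $x_3\le1$ or the block supplies at least $5$. It is not bad.
- If $x_3<3/4$ and $x_2\ge1/2$, then $x_1>1/3$, so the block supplies at least $3$. It is not bad.
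- If $x_2<1/2$ and $x_1\ge1/4$, its deficit is less than $3\cdot\frac12+\frac34-2=\frac14$. It can be bad only if $x_0<1/2<x_3$.
- If $x_1<1/4$, its deficit is less than $2\cdot\frac14+2\cdot\frac38-1=\frac14$. It can be bad only if $x_0<1/4<x_3$.

At most one block straddles any given point, and the core cannot straddle both $1/4$ and $1/2$. So the blocks have total deficit less than $1/4$.

It remains to consider a remainder of three agents with $x_3<3/4$. If $x_2<1/2$, its deficit is less than $\frac74-1$. Otherwise it is less than $\frac94-2$. Every remainder thus has deficit less than $3/4$.

In both cases the total deficit is less than $1$, and Lemma 3.2 completes the proof. ∎

## 5 From One Random Quota to Arbitrary Entitlements

We now reduce the problem for many agents to a condition in which no entitlements appear.

**Definition 5.1.** A random quota $G$ is *$\rho$-sufficient* if it always has price at most $\rho$ and satisfies $G(1)\ge1$, and if the function $H(x)=\mathbb E\lfloor G(x)\rfloor$ satisfies
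$$H(x)\ge x\ \text{ for all }x>0,\qquad H(2)\ge2.1.$$

Independent copies of such a quota form a cover in expectation. Enlarging them slightly creates room for sampling error, except near $x=1$. There, no quota of price below $2$ has a positive surplus. We protect this point with two small groups of agents whose quotas are deterministic.

**Theorem 5.2.** *Let $1.53\le\rho\le1.6$, and suppose that a $\rho$-sufficient random quota exists. Then every entitlement vector has a cover with prices at most $\rho+O(\sqrt{\log n/n})$, where the implied constant is absolute. If the random quota is always simple, the cover can be taken simple.*

*Proof.* By Example 3.3 we may assume that $n$ is large. Put
$$\varepsilon=140\sqrt{\ln n/n}\le1/50,\qquad K=\lfloor\varepsilon n/20\rfloor.$$

**The construction.** Apply pairing with $\tau=2$. By (2), each pair supplies at least $1.02$ times the sum of its scaled ranks. If the core has total entitlement at most $1/100$, the pairs alone give a cover. So assume that the largest core entitlement $b^*$ is at least $1/(100n)$. Assign quotas in the core as follows.

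- The $K$ smallest agents are *low guards*, with the constant quota $1$.
- The $K$ largest agents are *high guards*, with quota $1.03x+\mathbf 1_{x>1}$, of price $1.53$.
- All others are *free*. A free agent receives $G(x)+\varepsilon(1+x)$, using her own independent copy of $G$.

If the core has at most $2K$ agents, make them all low guards. Every price is at most $\rho+2\varepsilon<2$.

**Individual surpluses.** Fix $k$. Let $S(k)$ be the total surplus, and put $w=1+b^*k$.

By (2), a pair whose larger agent has scaled rank $x$ has surplus at least
$$\max\{1-1.5x,\ 0.03x\}\ge(1+x)/100\ge\varepsilon w/2.$$
A guard has surplus at least $-w$. The value of a quota at $x$ is at most its price times $1+x$, so the supply of a free agent lies in $[0,2w]$.

Call a free agent *critical* if her scaled rank $x$ lies in $[1-\varepsilon,1]$. The slope of $G$ is at most $1.6$, so such an agent has $G(x)+\varepsilon(1+x)\ge G(1)\ge1$. Her surplus is therefore always nonnegative.

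Every other free agent has
$$\text{expected surplus}\ \ge\ h:=\varepsilon(1+x)/2\ \ge\ \varepsilon w/4.\tag{3}$$
To see this, note that $[x,x+h)$ does not contain $1$. If it does not contain $2$ either, then $G(x)+2h\ge G(x+h)$, and her expected supply is at least $H(x+h)\ge x+h$. If it contains $2$, then $G(x)+2h\ge G(2)$, and her expected supply is at least $2.1\ge x+h$.

**Case 1: no agent is critical.** Then
$$\mathbb E S(k)\ge(n-2K)\varepsilon w/4-2Kw\ge\varepsilon wn/8.$$
Hoeffding's inequality gives
$$\Pr[S(k)<\varepsilon wn/16]\le\exp(-\varepsilon^2n/512).\tag{4}$$

**Case 2: some agent is critical.** Then $w\le3$, and both groups of guards have size $K$. A low guard has $x\le1$, so her surplus is $1-x\ge0$. A high guard has $x\ge0.98$, so her surplus is nonnegative, and it is at least $0.03$ if $x>1$.

Let $u$ be the number of noncritical free agents. Only they can have negative surplus, so assume $u\ge1$. By (3), their expected total surplus is at least $\varepsilon u/2$.

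Suppose first that some free agent has $x>1$. Then so does every high guard, and Hoeffding's inequality gives
$$\Pr[S(k)<0]\le\exp\left(-\frac{2(\varepsilon u/2+0.03K)^2}{36u}\right)\le\exp(-\varepsilon K/300).$$

Otherwise every free agent has $x\le1$ and supplies $0$ or $1$. Let $\Delta>\varepsilon$ be the largest value of $1-x$ among the free agents. The low guards have total surplus at least $\Delta K$. Let $Z$ count the free agents who supply $0$, so that $\mathbb EZ\le\Delta u$. The event $S(k)<0$ requires
$$Z-\mathbb EZ>g:=\varepsilon u/2+\Delta K.$$
We have $g\ge\varepsilon K$ and $g^2\ge2\varepsilon K\,\mathbb EZ$. The Chernoff bound therefore gives
$$\Pr[S(k)<0]\le\exp\left(-\frac{g^2}{2\mathbb EZ+g}\right)\le\exp(-\varepsilon K/2).$$

**All ranks at once.** For large $n$, each of these failure probabilities is at most $n^{-3}$. Put $k_0=n^2$. At $k_0$ all scaled ranks in the core exceed $1$, so Case 1 applies, and $w\ge n/100$. By (4) and a union bound, with probability at least $1-1/n$,
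$$S(k)\ge0\ \text{ for all }k\le k_0,\qquad S(k_0)\ge\varepsilon n^2/1600\ge7n.$$

Fix such an outcome, and let $F_i(k)$ be the supply of agent $i$. A quota of price at most $2$ and slope $r$ lies between $rx$ and $rx+6$. So for $k\ge k_0$,
$$F_i(k)\ge r_ib_ik-1\ge\frac{k}{k_0}\bigl(F_i(k_0)-7\bigr).$$
Summing over $i$ gives a total supply of at least $k$. ∎

## 6 Existence of Sufficient Quotas

Let $\rho\in\{\lambda,\,1.53\}$, and put
$$a=\rho-1,\qquad\sigma=a/\rho,\qquad\mu=3\sigma-1>0.$$
Draw $G$ from the following three families.

- With probability $1-\sigma$, choose $s$ uniformly in $[\sigma,1]$ and take
$$A_s(x)=\rho+\frac as(x-1).$$
- With probability $1-2\sigma$, choose $s$ uniformly in $[2\sigma,1]$ and take
$$B_s(x)=\frac{2a}sx+2\Bigl(\rho-\frac{2a}s\Bigr)\mathbf 1_{x>1}.$$
- With probability $\mu$, take
$$C(x)=\lambda x\ \text{ if }\rho=\lambda,\qquad C(x)=1.35x+0.54\cdot\mathbf 1_{x>2}\ \text{ if }\rho=1.53.$$

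All these quotas have price $\rho$ and satisfy $G(1)\ge1$. For $\rho=\lambda$ they are simple.

**Theorem 6.1.** *For both values of $\rho$, this random quota is $\rho$-sufficient.*

The following lemma controls the loss from taking floors. Braces denote the fractional part.

**Lemma 6.2.** *If $y>0$, $0<s_0<1$ and $c\in\mathbb R$, then*
$$\int_{s_0}^1\{c+y/s\}\,ds\le\frac{1-s_0}2+\frac1{8y}.$$

*Proof.* Substitute $v=c+y/s$. The resulting density $\phi(v)=y/(v-c)^2$ is decreasing, and it equals $1/y$ at the lower endpoint. The function $\Psi(v)=(\{v\}^2-\{v\})/2$ is an antiderivative of $\{v\}-\frac12$ with values in $[-\frac18,0]$. Since $\Psi\phi'\ge0$,
$$\int\bigl(\{v\}-\tfrac12\bigr)\phi\,dv=[\Psi\phi]-\int\Psi\phi'\,dv\le\frac1{8y}.\qquad∎$$

*Proof of Theorem 6.1.* We use $H(x)=\sum_{j\ge1}\Pr[G(x)\ge j]$. Write $\langle y\rangle_L=\min\{\max\{y,0\},L\}$. Solving $A_s(x)\ge j$ and $B_s(x)\ge j$ for $s$ gives the following contributions to $\Pr[G(x)\ge j]$.

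| Family and level | Contribution |
|---|---|
| $A$, $j=1$ | $\langle x\rangle_{1-\sigma}$ |
| $A$, $j\ge2$ | $\langle a(x-j/\rho)/(j-\rho)\rangle_{1-\sigma}$ |
| $B$, $j=1$ | $\langle2a(x-1/\rho)\rangle_{1-2\sigma}$ |
| $B$, $j=2$ | $\langle x-1\rangle_{1-2\sigma}$ |
| $B$, $j=3$ | $1-2\sigma$ when $x\ge2$ |
| $B$, $j\ge4$ | $\langle2a(x-j/\rho)/(j-2\rho)\rangle_{1-2\sigma}$ |

Note that $1-\sigma=1/\rho$ and $1-2\sigma=2/\rho-1$.

**The range $x\le2$.** For $x\le1/\rho$, family $A$ alone contributes $x$. On $[1/\rho,1/(2a)]$, we have $H(x)\ge1/\rho+2a(x-1/\rho)\ge x$. On $[1/(2a),1]$, every quota is at least $1$.

On $(1,2/\rho]$, the second level of $B$ adds $x-1$. On $[2/\rho,1/a]$, the second level of $A$ gives
$$H(x)\ge\frac2\rho+\frac a{2-\rho}\Bigl(x-\frac2\rho\Bigr)\ge x.$$
On $[1/a,2]$, every quota is at least $2$. Finally, $H(2)\ge2+(1-2\sigma)>2.1$.

**The range $2<x\le4/\rho$.** Families $B$ and $C$ have total probability $\sigma$ and supply at least $3$. So the first three levels contribute
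$$L(x)=2+\frac{a(x-1)}{3-\rho}.$$
We have $L(x)\ge x$ exactly when $x\le z:=(7-3\rho)/(4-2\rho)$.

For $\rho=\lambda$, we have $z=4/\rho$, as required. For $\rho=1.53$, we have $z=241/94$ and $C(z)>4$. On $[z,4/\rho]$ the shortfall $x-L(x)$ is less than $0.033$, and the fourth level of $C$ adds $\mu>0.039$.

**The range $x\ge7/\rho$.** Let $T(x)$ be the total contribution of families $A$ and $B$ to $H(x)$. For $x>2$, write $C(x)=r_Cx+q_C$. Integrating over $s$ gives $\mathbb EG(x)=Rx+I$, where
$$R=a\ln\frac1\sigma+2a\ln\frac1{2\sigma}+\mu r_C,$$
$$I=1-a\ln\frac1\sigma+2\Bigl(2-\rho-2a\ln\frac1{2\sigma}\Bigr)+\mu q_C.$$
Apply Lemma 6.2 to $A$ with $y=a(x-1)$, and to $B$ with $y=2a(x-2)$. This gives
$$H(x)\ge T(x)+\mu(C(x)-1)\ge Rx+I-\frac{1+\mu}2-e(x),\tag{5}$$
where
$$e(x)=\frac1{8a(x-1)}+\frac1{16a(x-2)}.$$

Substitution into the formulas above gives these values.

| Quantity | $\rho=1.53$ | $\rho=\lambda$ |
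|---|---|---|
| $R$ | $>1.0038$ | $>1.033$ |
| $I-(1+\mu)/2$ | $>0.101$ | $>0.056$ |
| $e(7/\rho)$ | $<0.112$ | $<0.111$ |
| $T(5/\rho)+4\mu$ | $>3.30>5/\rho$ | $>3.32>5/\rho$ |
| $T(6/\rho)+4\mu$ | $>4.03>6/\rho$ | $>4.03>6/\rho$ |

Since $7/\rho>4.5$ and $e$ is decreasing, the first three rows show that the right side of (5) exceeds $x$ for all $x\ge7/\rho$.

**The range $4/\rho\le x\le7/\rho$.** On each interval $[j/\rho,(j+1)/\rho]$ with $j\ge4$, every term of $T$ is either constant or the minimum of a linear function and a constant. So $T$ is concave there, and it suffices to check endpoints.

On $[4/\rho,5/\rho]$ and $[5/\rho,6/\rho]$, use $H\ge T+4\mu$. At $4/\rho$ this bound equals $L(4/\rho)+\mu\ge4/\rho$. The other two endpoints appear in the table.

On $[6/\rho,7/\rho]$, use $H\ge T+\mu(C-1)$. The left endpoint follows from the table, because $C(6/\rho)>5$. The right endpoint follows from (5). ∎

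Theorems 6.1 and 5.2, together with Lemma 3.2, prove both upper bounds in Theorem 1.2.

## 7 Optimality for the Chore Share

The next theorem completes the proof of Theorem 1.2(a).

**Theorem 7.1.** *For every $\rho<\lambda$ and all sufficiently large $n$, no deterministic ordinal algorithm guarantees $\rho$ times the chore share.*

*Proof.* We may assume $\rho\ge3/2$. Take equal entitlements, identical rankings, and $m=\lceil4n/\rho\rceil-1\ge2n$ chores. Suppose that some allocation has ratio at most $\rho$ for all consistent costs.

If all chores cost $1$, then $\mathrm{CS}=m/n<4/\rho$. So no agent holds four chores. If the first $n$ chores cost $1$ and the rest cost $0$, then $\mathrm{CS}=1$. So each agent holds exactly one of the first $n$ chores.

Suppose that the holder of chore $j<n$ has three chores. Let the first $j$ chores cost $1$, and let all others cost $\eta=(n-j)/(m-j)\le1/2$. Again $\mathrm{CS}=1$, so $1+2\eta\le\rho$. This rearranges to
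$$n-j\le\frac{\rho-1}{3-\rho}(m-n).$$
Count the agents who can hold three chores, including the holder of chore $n$. We obtain
$$m\le2n+1+\frac{\rho-1}{3-\rho}(m-n).$$
If this held for infinitely many $n$, dividing by $n$ and passing to the limit would give $3\rho^2-15\rho+16\le0$. That contradicts $\rho<\lambda$. ∎

## 8 Conclusions and Future Work

For every entitlement vector, rankings suffice for a $5/3$-approximation of the chore share and the anyprice share. With many agents, the optimal chore-share ratio is $\lambda$, and the optimal APS ratio lies between $\beta\approx1.527$ and $1.53$. Two questions remain open.

1. Does $\rho_{\rm APS}(n)$ converge to exactly $\beta$?
2. Is $\rho_{\rm CS}(n)\le\lambda$ for every $n$? The constants in Section 5 are large, so for moderate $n$ our best bound is $5/3$.
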